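# A Short Proof of the Regret Bound for Multi-channel Autobidding with Budget and ROI Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** An advertiser who buys ads through several channels sets a budget for each and sees only the resulting conversion. Deng, Golrezaei, Jaillet, Liang and Mirrokni (2023) proposed the SGD-UCB algorithm for learning these budgets under aggregate budget and return-on-investment (ROI) constraints. Their main theorem states that it has regret $O(T^{2/3})$ and meets both constraints in expectation. We give a short, self-contained proof, built from one confidence bound and two telescoping sums, that loses no logarithmic factor. On a finer grid, the same proof gives regret $\widetilde O(\sqrt T)$. One correction to the statement is unavoidable: its benchmark, the global optimum, can exceed what any per-channel budgets achieve. We prove the bound against the best per-channel budgets on every instance, which yields the printed statement on every instance where it is true.

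## 1. Introduction

Advertisers commonly spread a campaign over several platforms, or *channels*, and leave the bidding to each channel's software. They must then learn from noisy reports how much money to give each channel, while keeping total spend within a budget and total conversion above a fixed multiple of spend.

Deng et al. (2023) address this problem with SGD-UCB. The algorithm prices the two constraints by stochastic gradient descent (SGD) and picks each budget from a grid by an upper confidence bound (UCB) rule. It is easy to describe, but its published analysis is long. This motivates our question:

> *Does the guarantee for SGD-UCB have a short proof, at the rate stated?*

### 1.1 Main contributions

**1. A short proof of the main theorem.** We prove Theorem 4.6 of Deng et al. for their algorithm, assumptions and parameters (Theorem 4.5 below). The key step is to evaluate the Lagrangian at a shifted multiplier rather than at the algorithm's own. This removes the case analysis over slopes, turning points and contexts. The bound is $O(T^{2/3})$ with no hidden logarithm, for any bound on per-period conversion.

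**2. A faster rate from the same proof.** With grid width $\delta$, the regret is $O(\delta T)+\widetilde O(\sqrt T)$. Taking $\delta=T^{-1/2}$ gives $\widetilde O(\sqrt T)$.

**3. The correct benchmark.** The printed theorem compares with a global optimum, GL-OPT, which Deng et al. identify with the optimum over per-channel budgets, CH-OPT. Section 3 shows that the two can differ, and that no algorithm meets the printed guarantee when they do. Our theorem is therefore stated for CH-OPT.

### 1.2 Related works

**Multi-channel budget management.** The model and algorithm are due to Deng et al. (2023), whose results we cite by their arXiv numbers. Their proof treats the multipliers as adversarial contexts. It splits periods by the steepness of the Lagrangian and the location of its maximum, and then splits the arms into four regions. Its estimates suppress logarithms, and its confidence bound is calibrated for conversions in $[0,1]$. We know of no later proof. We keep their feasibility argument and their use of a harmonic sum over arms, but assume none of their lemmas. Avadhanula et al. (2021) study a related multi-platform problem with a budget constraint.

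**Primal-dual bandit algorithms.** Combining optimism (Auer et al. 2002) with gradient descent on multipliers (Zinkevich 2003) is standard. See Agrawal and Devanur (2014), Efroni et al. (2020) and Liu et al. (2021), and the modular treatment of Slivkins et al. (2024). The standard analysis gives the theorem only up to powers of $\log T$ (Remark 4.1).

**Dual drift and many-armed bandits.** Lemma 4.2 adapts the drift argument by which Huang and Neely (2011) show that dual iterates stay close to the optimal multiplier; see also Supittayapornpong et al. (2016). Those results assume a unique multiplier, which we do not. Lemma 4.1 uses the observation that among several similar arms, one is likely never to be underestimated (Bayati et al. 2020, Jedor et al. 2021). We have not seen the shifted multiplier of Section 4.2 elsewhere.

## 2. Preliminaries

**Channels.** There are $M$ channels, a budget $\rho\in(0,\infty)$ and a target ROI $\gamma>0$. In each period, independently of the past, channel $j$ draws values and costs $z_j=(v_j,d_j)\in\mathbb R_+^{m_j}\times\mathbb R_+^{m_j}$ from a fixed distribution with finite support. Given a budget $a\in[0,\rho]$, it reports the conversion
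$$V_j(a;z_j)=\max\{v_j^\top x:\ d_j^\top x\le a,\ x\in[0,1]^{m_j}\}\in[0,\overline V].$$
Write $V_j(a)=\mathbb E[V_j(a;z_j)]$. We make the two assumptions of Deng et al.

**Assumption 2.1 (Moderate budgets).** Each channel spends the whole of any budget $a\in[0,\rho]$.

**Assumption 2.2 (Strict feasibility).** Each realization in each channel contains an auction $n$ with $v_{j,n}>\gamma d_{j,n}$.

The analysis uses two properties of the mean conversion.

- **(P1)** Each $V_j$ is concave and piecewise linear with finitely many pieces, and is Lipschitz on $[0,\rho]$.
- **(P2)** There are $a_0,\beta_0>0$ such that $V_j(a)\ge(\gamma+\beta_0)a$ for all $j$ and all $a\in[0,a_0]$.

For (P1), the attainable pairs (spend, conversion) in one realization form a convex polygon containing the origin. So $V_j(\cdot;z_j)$ has the stated shape, and averaging over a finite support preserves it. For (P2), buy a fraction of the auction in Assumption 2.2.

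**Benchmarks.** For a profile $\mathbf y\in[0,\rho]^M$, put $|\mathbf y|=\sum_j y_j$ and $V(\mathbf y)=\sum_jV_j(y_j)$. The constraint slacks and the optimum over per-channel budgets are
$$g(\mathbf y)=\big(V(\mathbf y)-\gamma|\mathbf y|,\ \rho-|\mathbf y|\big),\qquad \text{CH-OPT}=\max\{V(\mathbf y):g(\mathbf y)\ge0\}.\tag{1}$$
GL-OPT is the largest expected conversion over all rules that choose the purchases $x_j$ as functions of the realization, subject to the ROI and budget constraints in expectation.

**Conventions and organization.** The instance is fixed and $T$ is large. Constants may depend on the instance, as in Deng et al., and only $\widetilde O$ hides powers of $\log T$. Section 3 compares the benchmarks, Section 4 analyzes the algorithm, and the appendices contain the proofs.

## 3. On the gap between the two benchmarks

Theorem 3.3 of Deng et al. asserts that GL-OPT equals CH-OPT. Its proof treats the globally optimal purchases as affordable in every realization, although they meet the channel's budget only on average.

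**Proposition 3.1 (Comparing the benchmarks).**

1. We have $\text{GL-OPT}\ge\text{CH-OPT}$. Every random profile $\mathbf Y$ with $\mathbb E[g(\mathbf Y)]\ge0$ satisfies $\mathbb E[V(\mathbf Y)]\le\text{CH-OPT}$.
2. Some instance satisfying both assumptions has $\text{GL-OPT}=3/2$ and $\text{CH-OPT}=1$.
3. Suppose instead that each channel maximizes expected conversion subject to *expected* spend at most its budget. Then (P1) and (P2) still hold, and $\text{GL-OPT}=\text{CH-OPT}$. In particular, equality holds when values and costs are deterministic.

See Appendix A for the proof. By part 1, the printed guarantee is possible only when the benchmarks agree, and it then coincides with the guarantee against CH-OPT. Section 4 also applies to the channels of part 3. From now on we write $\mathrm{OPT}=\text{CH-OPT}$.

## 4. Learning per-channel budgets under bandit feedback

### 4.1 The SGD-UCB algorithm

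Set $\beta=\underline\rho=1/\log T$ and $C_F=M\overline V\max\{1/(\beta\underline\rho),\,1/(\rho-M\underline\rho)\}$, so that $C_F=M\overline V\log^2T$ for large $T$. The *arms* are $a_k=\min\{(k-1)\delta,\rho\}$ for $k\le K=\lceil\rho/\delta\rceil+1$. Truncation at $\rho$ only keeps the last arm admissible.

**Algorithm 1 (SGD-UCB, Deng et al. 2023).** Start from $c_1=(\lambda_1,\mu_1)=(0,0)$. For $t=1,\dots,T$, run the two steps below as long as
$$\sum_{s<t}\hat g_{1,s}\ge\gamma M\rho-\beta\underline\rho(T-t)\quad\text{and}\quad\sum_{s<t}|\boldsymbol\rho_s|\le\rho T-M\rho-M\underline\rho(T-t).\tag{2}$$

1. Choose $\boldsymbol\rho_t=(\rho_{j,t})_j$. If $t\le K$, take $\rho_{j,t}=a_t$. Otherwise take an arm $a$ maximizing the index
$$\widehat V_{j,t}(a)+\sqrt{\frac{2\log T}{N_{j,t}(a)}}-p_ta,\qquad p_t=\frac{\gamma\lambda_t+\mu_t}{1+\lambda_t}.$$
Here $N_{j,t}(a)$ counts the earlier plays of $a$ in channel $j$, and $\widehat V_{j,t}(a)$ is their mean conversion.
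2. Observe the conversions and form $\hat g_t=\big(\sum_jV_j(\rho_{j,t};z_{j,t})-\gamma|\boldsymbol\rho_t|,\ \rho-|\boldsymbol\rho_t|\big)$. Let $c_{t+1}=(\lambda_{t+1},\mu_{t+1})$ be the projection of $c_t-\eta\hat g_t$ onto $[0,C_F]^2$.

Let $\tau$ be the last period in which these steps are run. In all later periods, give every channel the budget $\underline\rho$. Output $\overline{\boldsymbol\rho}=\frac1T\sum_{t\le T}\boldsymbol\rho_t$.

Throughout, $\eta=\Theta(T^{-1/2})$, and $\delta$ is both $\Omega(T^{-1/2})$ and $O(T^{-1/3})$. The constant $G=M(\overline V+\gamma\rho+\rho)$ bounds $\|\hat g_t\|$. The profile $\boldsymbol\rho_t$ and the event $\{t\le\tau\}$ are determined before period $t$. Hence, for any bounded vectors $w_t$ that are also determined before period $t$,
$$\mathbb E\sum_{t\le\tau}\langle w_t,\hat g_t\rangle=\mathbb E\sum_{t\le\tau}\langle w_t,g(\boldsymbol\rho_t)\rangle.\tag{3}$$

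### 4.2 Analyzing SGD-UCB

For $c=(\lambda,\mu)\in\mathbb R^2$, define the Lagrangian
$$L(\mathbf y,c)=V(\mathbf y)+\langle c,g(\mathbf y)\rangle=\mu\rho+\sum_jL_j(y_j,c),\qquad L_j(a,c)=(1+\lambda)V_j(a)-(\gamma\lambda+\mu)a,$$
and let $D(c)=\max_{\mathbf y\in[0,\rho]^M}L(\mathbf y,c)$.

By (P2), a small positive profile satisfies both constraints strictly. Thus $D(c)\to\infty$ as $\|c\|\to\infty$ in $\mathbb R_+^2$. Strong duality for strictly feasible concave programs (Rockafellar 1970, §28) gives $\min_{c\ge0}D(c)=\mathrm{OPT}$. The set $\mathcal C$ of minimizers is therefore nonempty, compact and convex.

The first lemma contains all the concentration we need.

**Lemma 4.1 (UCB nearly maximizes the Lagrangian).** There are a constant $A$ and random variables $\xi_{j,t}\ge0$ such that, for all $j$, all $t\le\tau$ and all $y\in[0,\rho]$,
$$L_j(y,c_t)-L_j(\rho_{j,t},c_t)\le A(1+\|c_t\|)(\delta+\xi_{j,t}),\tag{4}$$
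and, uniformly over arms $a$,
$$\mathbb E\sum_{t\le\tau:\ \rho_{j,t}=a}\xi_{j,t}^2=O(\log^2T).\tag{5}$$

Put $\Delta_t=D(c_t)-L(\boldsymbol\rho_t,c_t)\ge0$. Since $\|c_t\|=O(\log^2T)$, the lemma gives
$$\mathbb E\sum_{t\le\tau}\Delta_t^2=\widetilde O(\delta^2T+K)=\widetilde O(\sqrt T).\tag{6}$$

Fix a constant $\epsilon>0$. Call a period $t\le\tau$ *near* if $\operatorname{dist}(c_t,\mathcal C)\le2\epsilon$, and *far* otherwise. In near periods $\|c_t\|=O(1)$, so the cap $C_F$ does not affect the update. Let $B$ be the number of far periods.

**Lemma 4.2 (Almost all periods are near).** $\mathbb E[B]=\widetilde O(\sqrt T)$ and $\mathbb E[T-\tau]=\widetilde O(\sqrt T)$.

**Remark 4.1.** Up to logarithms, the standard argument now gives the regret bound. Weak duality gives $\mathrm{OPT}-V(\boldsymbol\rho_t)\le\Delta_t+\langle c_t,g(\boldsymbol\rho_t)\rangle$. Telescoping $\|c_t\|^2$ bounds the expected sum of the inner products by $\eta G^2T/2$. Cauchy–Schwarz and (6) give $\mathbb E\sum_{t\le\tau}\Delta_t=\widetilde O(\delta T+\sqrt{KT})$, which is $\widetilde O(T^{2/3})$ for $\delta=\Theta(T^{-1/3})$. This argument pays a confidence width for every play, even on a flat piece of the Lagrangian.

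**The shifted multiplier.** To avoid that charge, we replace $c_t$ in the analysis. Let $H$ be the affine hull of $\mathcal C$ and let $\pi$ be the orthogonal projection onto $H$. Fix a point $c^\circ$ in the relative interior of $\mathcal C$, and set
$$\phi_t=2\pi(c_t)-c^\circ\in H.$$
If the optimal multiplier is unique, $\phi_t$ is simply that multiplier. The choice of $c^\circ$ ensures the following.

- **(F)** An affine function that attains its maximum or minimum over $\mathcal C$ at $c^\circ$ is constant on $H$.

We split the regret of a near period as
$$\mathrm{OPT}-V(\boldsymbol\rho_t)=\big[\mathrm{OPT}-L(\boldsymbol\rho_t,\phi_t)\big]+\langle\phi_t,g(\boldsymbol\rho_t)\rangle.\tag{7}$$
In the first term, an arm that is optimal for $c^\circ$ costs nothing. Every other arm earns a credit proportional to its distance from the optimal ones, and this credit absorbs its confidence width. The second term telescopes, because $\phi_t$ is the gradient of a quadratic at $c_t$.

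**Lemma 4.3 (Bounding the UCB error).** If $\epsilon$ is small enough, then
$$\mathbb E\sum_{t\text{ near}}\big[\mathrm{OPT}-L(\boldsymbol\rho_t,\phi_t)\big]\le O(\delta T)+\widetilde O(1/\delta).$$

**Lemma 4.4 (Bounding the SGD error).** If $\epsilon$ is small enough, then
$$\mathbb E\sum_{t\text{ near}}\langle\phi_t,g(\boldsymbol\rho_t)\rangle\le\widetilde O(\sqrt T).$$

The four lemmas and the resulting theorem are proved in Appendix B.

**Theorem 4.5 (Regret and constraint satisfaction).** Suppose Assumptions 2.1 and 2.2 hold. Run Algorithm 1 with $\eta=\Theta(T^{-1/2})$ and with $\delta$ between $\Omega(T^{-1/2})$ and $O(T^{-1/3})$. For all large $T$,
$$T\cdot\text{CH-OPT}-\mathbb E\sum_{t\le T}V(\boldsymbol\rho_t)\le O(\delta T)+\widetilde O(\sqrt T),$$
$$\text{CH-OPT}-\mathbb E[V(\overline{\boldsymbol\rho})]\le O(\delta)+\widetilde O(T^{-1/2}).$$
Moreover, $|\overline{\boldsymbol\rho}|\le\rho$ always, and $\mathbb E[V(\overline{\boldsymbol\rho})-\gamma|\overline{\boldsymbol\rho}|]\ge0$.

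In particular, for $\delta=\Theta(T^{-1/3})$ the two bounds are $O(T^{2/3})$ and $O(T^{-1/3})$.

## 5. Additional discussions

**Multi-item auctions.** The polygon argument for (P1) works for any polytope of purchases that contains the origin. Theorem 4.5 therefore covers multi-item auctions when both assumptions hold channel by channel. The "increasing marginal values" condition of Deng et al. (2023, Section 5) is not needed.

**Dependence on the instance.** Our constants depend on the slopes and breakpoints of the $V_j$, as do those of Deng et al. The $\widetilde O(\sqrt T)$ rate holds for each fixed instance, and we do not claim it uniformly over instances.

# Appendices

## A. Proofs for Section 3

### A.1 Proof of Proposition 3.1

*Part 1.* The purchases that the channels make under a feasible profile are feasible for the global problem. For the second claim, concavity gives $g(\mathbb E\mathbf Y)\ge\mathbb E[g(\mathbf Y)]\ge0$. Hence $\mathbb E[V(\mathbf Y)]\le V(\mathbb E\mathbf Y)\le\text{CH-OPT}$.

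*Part 2.* Take $\rho=\gamma=1/2$. Let each channel have one auction of cost $1$, whose value is $1$ or $3$ with equal probability. Both assumptions hold, and $V_j(a)=2a$, so $\text{CH-OPT}=1$. Buying in channel 1 exactly when the value is $3$ has expected spend $1/2$ and expected conversion $3/2$. This is globally optimal, since no value-to-cost ratio exceeds $3$.

*Part 3.* The attainable pairs (expected spend, expected conversion) again form a convex polygon containing the origin, which gives (P1). Relaxing the budget can only increase $V_j$, which gives (P2). The inequality $\text{GL-OPT}\ge\text{CH-OPT}$ follows as in part 1.

Conversely, take a globally optimal rule. Replacing $x_j$ by its conditional expectation given $z_j$ preserves expected spend and conversion. Let $y_j$ be the expected spend in channel $j$. The rule is now available to that channel at budget $y_j$. So $V(\mathbf y)\ge\text{GL-OPT}\ge\gamma|\mathbf y|$ and $|\mathbf y|\le\rho$. ∎

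## B. Proofs for Section 4

### B.1 Proof of Lemma 4.1

We use the maximal form of Hoeffding's inequality (Hoeffding 1963). If $S_n$ are the centered partial sums of independent variables in $[0,\overline V]$, then $\mathbb P(\max_{n\le m}S_n\ge s)\le\exp(-2s^2/(m\overline V^2))$ for $s>0$. The same holds for $-S_n$.

Fix $j$. Arms are chosen before each period's draw, so we may read the channel's observations from independent i.i.d. sequences, one for each arm. Let $Y_n(a)$ be the mean of the first $n$ terms for arm $a$.

Call $a$ *optimistic* if $Y_n(a)+\sqrt{2\log T/n}\ge V_j(a)$ for all $n\le T$. A violation with $2^{i-1}\le n<2^i$ requires $-S_n\ge\sqrt{2^i\log T}$, which has probability at most $T^{-2/\overline V^2}$ for each $i$. So $a$ fails to be optimistic with probability at most $(1+\log_2T)\,T^{-2/\overline V^2}$.

Put $k=\lceil\overline V^2\rceil$, and let $\mathcal E$ be the event that both of the following hold:

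- every $k$ consecutive arms include an optimistic one;
- $Y_n(a)\le V_j(a)+\overline V\sqrt{2\log T/n}$ for all arms $a$ and all $n\le T$.

By independence and a union bound,
$$\mathbb P(\mathcal E^c)\le K(1+\log_2T)^kT^{-2}+KT^{-3}\le1/T.$$

Suppose that $\mathcal E$ holds and $t>K$, and set $\xi_{j,t}=\sqrt{\log T/N_{j,t}(\rho_{j,t})}$. Given $y$, choose an optimistic arm $a$ with $|a-y|\le k\delta$. The index of $\rho_{j,t}$ is at least that of $a$, so
$$V_j(a)-p_ta\le V_j(\rho_{j,t})-p_t\rho_{j,t}+\sqrt2(1+\overline V)\,\xi_{j,t}.$$
Multiply by $1+\lambda_t$. Since $L_j(\cdot,c_t)$ is $O(1+\|c_t\|)$-Lipschitz, we obtain (4).

If $t\le K$ or $\mathcal E$ fails, set $\xi_{j,t}=1$. Then (4) follows from the Lipschitz bound alone.

Finally, the left side of (5) is at most $1+\sum_{n\le T}(\log T)/n+T\,\mathbb P(\mathcal E^c)=O(\log^2T)$. ∎

### B.2 Proof of Lemma 4.2

The function $D$ is continuous and tends to infinity on $\mathbb R_+^2$. So there is $\kappa>0$ such that $D(c)\ge\mathrm{OPT}+\kappa$ whenever $c\ge0$ and $\operatorname{dist}(c,\mathcal C)\ge\epsilon$.

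Let $c_t^*$ be the point of $\mathcal C$ closest to $c_t$, and put
$$u_t=\|c_t-c_t^*\|,\qquad\theta_t=(1-\epsilon/u_t)_+,\qquad w_t=\theta_t(c_t-c_t^*),$$
with $\theta_t=0$ if $u_t=0$. Then $\|w_t\|=(u_t-\epsilon)_+$ and $\|c_t-c_t^*-w_t\|\le\epsilon$. Since $\mathcal C\subseteq[0,C_F]^2$ and projection is nonexpansive,
$$u_{t+1}\le\|c_t-\eta\hat g_t-c_t^*\|\le\|w_t-\eta\hat g_t\|+\epsilon.$$
Therefore $\|w_{t+1}\|^2\le\|w_t\|^2-2\eta\langle w_t,\hat g_t\rangle+\eta^2G^2$. Summing and using (3) gives
$$\mathbb E\sum_{t\le\tau}\langle w_t,g(\boldsymbol\rho_t)\rangle\le O(\sqrt T).$$

On the other hand, $L(\boldsymbol\rho_t,c_t^*)\le\mathrm{OPT}$, and $D(c_t)\ge\mathrm{OPT}+\kappa$ whenever $\theta_t>0$. Hence
$$\langle w_t,g(\boldsymbol\rho_t)\rangle=\theta_t\big[L(\boldsymbol\rho_t,c_t)-L(\boldsymbol\rho_t,c_t^*)\big]\ge\theta_t(\kappa-\Delta_t)\ge\frac{\kappa\theta_t}{2}-\frac{\Delta_t^2}{2\kappa}.$$
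Far periods have $\theta_t\ge1/2$, so (6) gives $\mathbb E[B]=\widetilde O(\sqrt T)$.

We turn to $\tau$. The cap acts only in far periods, so each coordinate $i$ satisfies $c_{i,t+1}\ge c_{i,t}-\eta\hat g_{i,t}-2\eta G\,\mathbb 1\{t\text{ far}\}$. Summing gives
$$\sum_{t\le\tau}\hat g_{i,t}\ge-C_F/\eta-2GB.$$
If $\tau<T$, one of the tests (2) fails at $t=\tau+1$. That is,
$$\sum_{t\le\tau}\hat g_{1,t}<\gamma M\rho-\beta\underline\rho(T-\tau-1)\quad\text{or}\quad\sum_{t\le\tau}\hat g_{2,t}<M\rho-(\rho-M\underline\rho)(T-\tau).$$
Both right sides are at most $O(1)-(T-\tau)/\log^2T$. Thus $T-\tau\le(C_F/\eta+2GB+O(1))\log^2T$, whose expectation is $\widetilde O(\sqrt T)$. ∎

### B.3 Proof of Lemma 4.3

By (P1), the maximizers of $L_j(\cdot,c^\circ)$ form a closed interval $I_j$. Also by (P1), there is $\sigma>0$ such that $L_j(a,c^\circ)$ lies at least $\sigma\operatorname{dist}(a,I_j)$ below the maximum, for all $j$ and $a$.

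Fix a near period $t$. Let $y_j$ be the point of $I_j$ closest to $\rho_{j,t}$, and let $r_j=|y_j-\rho_{j,t}|$. The affine function $L(\mathbf y,\cdot)$ is at most $\mathrm{OPT}$ on $\mathcal C$ and equals $\mathrm{OPT}$ at $c^\circ$. By (F), $L(\mathbf y,\phi_t)=\mathrm{OPT}$. Hence
$$\mathrm{OPT}-L(\boldsymbol\rho_t,\phi_t)=\sum_jh_j(\phi_t),\qquad h_j(c):=L_j(y_j,c)-L_j(\rho_{j,t},c).$$

If $r_j=0$, then $h_j$ vanishes. Suppose $r_j>0$. The function $h_j$ is affine, and by (P1) its gradient has norm at most $\ell r_j$ for a constant $\ell$. Also $\|\pi(c_t)-c_t\|\le2\epsilon$. Taking $\epsilon\le\sigma/(8\ell)$ and applying (4) with $\|c_t\|=O(1)$, we get, for a constant $A'$,
$$
\begin{aligned}
h_j(\phi_t)=2h_j(\pi(c_t))-h_j(c^\circ)&\le2h_j(c_t)+4\epsilon\ell r_j-\sigma r_j\\
&\le A'(\delta+\xi_{j,t})-\frac\sigma2r_j\\
&\le\Big(A'+\frac\sigma2\Big)\delta+\frac{A'^2\,\xi_{j,t}^2}{2\sigma(r_j+\delta)}.
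\end{aligned}
$$
The last step is the AM–GM inequality.

Now sum over near periods, grouped by the arm played, and use (5). In expectation, channel $j$ contributes at most
$$O(\delta T)+O(\log^2T)\sum_{\text{arms }a\notin I_j}\frac1{\operatorname{dist}(a,I_j)+\delta}.$$
On either side of $I_j$, the $i$-th closest arm has denominator at least $i\delta/2$. So the last sum is $O(\delta^{-1}\log K)$. ∎

### B.4 Proof of Lemma 4.4

The quadratic $\psi(c)=\langle c^\circ,c\rangle+\|\pi(c)-c^\circ\|^2$ is nonnegative on $\mathbb R_+^2$, and $\nabla\psi(c_t)=\phi_t$. Since $\|c_{t+1}-c_t\|\le\eta G$,
$$\psi(c_{t+1})-\psi(c_t)\le\langle\phi_t,c_{t+1}-c_t\rangle+\eta^2G^2.\tag{8}$$
In a far period, the inner product is $O(\eta C_F)$.

In a near period, we claim that it is at most $-\eta\langle\phi_t,\hat g_t\rangle$. The projection can only raise a coordinate $i$ from a negative value to zero, and this requires $c_{i,t}\le\eta G\le\epsilon$. It suffices to show that $\phi_{i,t}\le0$ for such a coordinate.

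- If $c_i^\circ=0$, then coordinate $i$ vanishes on $H$ by (F), so $\phi_{i,t}=0$.
- If $c_i^\circ>0$, then $\phi_{i,t}\le2(\epsilon+2\epsilon)-c_i^\circ\le0$, provided $\epsilon\le c_i^\circ/6$.

Summing (8) over $t\le\tau$ now gives
$$\sum_{t\text{ near}}\langle\phi_t,\hat g_t\rangle\le\psi(0)/\eta+\eta G^2T+O(C_FB).$$
Whether $t$ is near is known before period $t$, so (3) and Lemma 4.2 finish the proof. ∎

### B.5 Proof of Theorem 4.5

*Regret.* Fix $\epsilon$ small enough for Lemmas 4.3 and 4.4. Each far period and each period after $\tau$ loses at most $M\overline V$. By Lemma 4.2, these periods contribute $\widetilde O(\sqrt T)$ in expectation. By (7) and Lemmas 4.3 and 4.4, the near periods contribute at most $O(\delta T)+\widetilde O(\sqrt T)$. This proves the first bound. The second follows because $V$ is concave.

*Constraints.* For large $T$, the tests (2) hold at $t=1$, so $\tau\ge1$. They also hold at $t=\tau$. Since $\hat g_{1,\tau}\ge-\gamma M\rho$ and $|\boldsymbol\rho_\tau|\le M\rho$,
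$$\sum_{t\le\tau}\hat g_{1,t}\ge-\beta\underline\rho(T-\tau),\qquad\sum_{t\le\tau}|\boldsymbol\rho_t|\le\rho T-M\underline\rho(T-\tau).$$
Each later period spends $M\underline\rho$, so $|\overline{\boldsymbol\rho}|\le\rho$.

By (P2), each later period also has $g_1(\boldsymbol\rho_t)\ge M\beta_0\underline\rho\ge\beta\underline\rho$ for large $T$. Together with (3), this gives $\mathbb E\sum_{t\le T}g_1(\boldsymbol\rho_t)\ge0$. Concavity of $g_1$ then yields $\mathbb E[g_1(\overline{\boldsymbol\rho})]\ge0$. ∎
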